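\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Veff}{V_{\rm eff}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Non-planar dimers with weak or sparse extra edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
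We consider perfect matchings of a periodic bipartite graph obtained by adding
non-planar edges to a planar graph in its liquid phase. Giuliani, Renzi and
Toninelli proved that the height function tends to the Gaussian Free Field,
with amplitude equal to the anomalous dimer-dimer exponent, if the extra edges
have small weight and stay inside cells separated by planar corridors. We
reach the same conclusion without corridors, for weak edges of possibly
unbounded range. We also reach it with no restriction on the weights, if the
extra edges are sparse and their period is non-resonant. Finally, we treat
conical real nodes of the spectral curve, where the sign of an explicit
quadratic form decides between Gaussian Free Field fluctuations and bounded
variance. In each massless case we reduce the model to the single-field
fermionic theory constructed by Giuliani, Mastropietro and Toninelli.
\end{abstract}

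\maketitle

\section{Introduction}

The height function of the dimer model on a periodic, planar, bipartite graph
is one of the few discrete interfaces whose rough phase is well understood. It
scales to the Gaussian Free Field (GFF), with a universal amplitude
\cite{KOS}. The proof needs planarity, but the height function itself comes
from a conservation law that holds on any bipartite graph. In 2019 Sheffield
raised the problem of its behavior on graphs that are two-dimensional but not
planar (see \cite{GRT}). Simulations of the square lattice with additional
knight's moves \cite{SM} suggest that the rough phase survives, with
continuously varying exponents.

The closest earlier result is that of Giuliani, Renzi and Toninelli
\cite{GRT}, which builds on the Renormalization Group (RG) analysis of
interacting dimers in \cite{GMT17,GMT20}. They add edges periodically to
$\Z^2$ and prove convergence to a GFF whose amplitude $\nu$ is also the
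anomalous exponent of the dimer-dimer correlation. They make three hypotheses.
First, the extra edges stay inside square cells, so that planar corridors
remain between the cells. This excludes the model of \cite{SM}. Second, the
extra edges have small weight, which excludes the uniform measure. Third, the
characteristic polynomial of the planar model has two distinct zeros. As their
cells have even side, this excludes uniform weights on $\Z^2$.

We relax each of these hypotheses, for a general periodic planar graph in
place of $\Z^2$.
\begin{enumerate}
\item \emph{No corridors.} The results of \cite{GRT} hold for any periodic set
of extra edges, of bounded or unbounded range, whose weights are at most
$\lambda_0^{\text{length}}$.
\item \emph{No small weights.} They hold for arbitrary weights if there are
boundedly many extra edges per period, of bounded length, and the period is
large and non-resonant. The required period does not depend on the weights of
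the extra edges.
\item \emph{Real nodes.} At a conical double zero, a case left open in
\cite[Section 2.1]{GRT}, weak extra edges may preserve the GFF or localize
the height. We give an explicit criterion, and both alternatives occur on the
uniformly weighted square lattice.
\end{enumerate}
We do not solve the problem for dense extra edges with weights of order one.
The same statement cannot hold there in general, because heavy and dense extra
edges can localize the height (Appendix \ref{app}).

We do not redo the infrared multiscale analysis. We import it from
\cite{GMT20,GRT}, in the form stated as Theorem A in Section \ref{sec:tools},
and our work is to bring the models within its scope. The first ingredient is
a closed formula for the fermionic interaction of any graph drawn on the
torus. It rests on the relation between signs and crossings, which is due to
Tesler \cite{Tesler} and was used for crossing diagonal links by Yao and
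Kivelson \cite{YK}. The second is a change of variables that replaces a cell
of any size by one fermionic site, with uniform bounds. It extends the Schur
complement step of \cite[Section 5.2]{GRT}, and it turns sparseness into a
small coupling constant. The third is a positivity lemma for monomer
correlations, which gives uniformity in the weights. The identification of
amplitude and exponent through Ward identities follows \cite{GMT20,GRT}.

\subsection{The broader context}

The RG analysis of interacting planar dimers has recently been extended up to
the frozen boundary \cite{GMRT}. That work, like our treatment of nodes, has
to join two regimes of scales. For scaling limits of near-critical planar
dimers, see \cite{BMR}. Convergence to the GFF is also known for the discrete
Gaussian model at high temperature \cite{BPR}, and has been announced for the
balanced six-vertex model with $a=b=1$ and $0<c\le2$ \cite{OAI}. For
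non-planar dimers, reflection positivity yields non-perturbative results on
monomer correlations and double-dimer loops \cite{KTW}, but not the scaling
limit.

\subsection*{Organization of the article}
Section \ref{sec:model} contains the model and the results, and Section
\ref{sec:grass} the Grassmann representation. In Section \ref{sec:proofs} we
deduce the GFF limit from an asymptotic result on correlations, which is
proved in Section \ref{sec:RG}. Section \ref{sec:loc} treats the localized
case. Examples are in Appendix \ref{app}.

\section{Model and results}\label{sec:model}

\subsection{The non-planar dimer model}

Let $G^0$ be a bipartite graph embedded in the plane, with edge set $E^0$ and
weights $t_e>0$. The graph, its coloring and its weights are
$\Z^2$-periodic. Per period there are finitely many edges, drawn as polygonal
arcs, and $d$ vertices of each color. A vertex $v$ lies in the interior of a
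square $y(v)+[0,1]^2$, $y(v)\in\Z^2$, and has a type $j(v)\in\{1,\dots,d\}$.

Let $N$ be the set of all black-white pairs $(b,w)$, regarded as new edges. We
draw them once and for all, $\Z^2$-periodically, as slightly bent segments
made of two pieces. The drawing is generic: arcs avoid $\Z^2$ and all vertices
other than their endpoints, and they cross each other and the sides of the
squares transversally. Edges are oriented from black to white, and
$\ell_e\ge1$ is the length of $e$, rounded up to an integer.

Given an integer $m\ge1$, we put $m\Z^2$-periodic weights $t_e\ge0$ on $N$.
The edges of $N$ with positive weight are the \emph{extra edges}, and $G$ is
$G^0$ together with them. For $L$ even, $G_L$ is the quotient of $G$ by
$mL\Z^2$, with the edges of length $\ell_e>L/4$ deleted. The measure
$\mathbb P_L$ gives to a perfect matching $M$ of $G_L$ a probability
proportional to $\prod_{e\in M}t_e$.

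The \emph{cells} are the squares $B_x=mx+[0,m)^2$, $x\in\Z^2$. The
\emph{current} $\mathcal J_{x,i}$ is the number of times the dimers pass from
$B_x$ to $B_{x+e_i}$, minus the number of times they pass the other way. A
cell contains as many black as white vertices, so the current is
divergence-free. We can therefore define the height at the corner $mx$ of
$B_x$ by $h(0)=0$ and
\begin{equation}\label{height}
h(x+e_1)-h(x)=-\mathcal J_{x-e_2,2},\qquad
h(x+e_2)-h(x)=\mathcal J_{x-e_1,1}.
\end{equation}
In the setting of \cite{GRT}, this is the height function considered there.

Let $K$ be the real periodic Kasteleyn operator of $G^0$, with the signs fixed
in Section \ref{sec:signs}. Let $\hat K(k)$ be its $d\times d$ Fourier symbol,
$k\in\mathbb T^2=(\R/2\pi\Z)^2$, and let $\mu=\det\hat K$. We make one of two
assumptions.

\begin{assumption}\label{ass1}
$\mu$ has exactly two zeros $p\ne-p$, and
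$\partial_1\mu(p),\partial_2\mu(p)$ are linearly independent over $\R$.
\end{assumption}

\begin{assumption}\label{ass2}
$\mu$ has a single zero $p_0\in\{0,\pi\}^2$. The kernel of $\hat K(p_0)$ has
dimension two, and the (real) Hessian of $\mu$ at $p_0$ is definite.
\end{assumption}

Assumption \ref{ass1} is that of \cite{GRT} and describes a generic point of
the liquid phase. Assumption \ref{ass2} describes a conical real node. It
holds for the uniformly weighted square lattice with a square period of even
side.

\subsection{Results}

Under Assumption \ref{ass1} we consider two regimes.
\begin{itemize}
\item[(W)] \emph{Weak edges:} $m=1$ and $t_e\le\lambda_0^{\ell_e}$ for all
$e\in N$.
\item[(S)] \emph{Sparse edges:} $G^0$ is connected. There are at most $R$
extra edges per cell, each with $\ell_e\le R$, and their positions and weights
are arbitrary. Moreover,
\[
m\ge m_0,\qquad \dist(2mp,2\pi\Z^2)\ge1/R .
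\]
\end{itemize}
In case (S) we shift the origin by a vector of $\Z^2$ so that the extra edges
are at distance at least $m/(4R)$ from the sides of the cells. This is
possible for large $m$, by the pigeonhole principle. Below, $\one_e$ is the
indicator of $e\in M$, and semicolons denote joint cumulants.

\begin{theorem}\label{th1}
Under Assumption \ref{ass1} there are $\lambda_0=\lambda_0(G^0)>0$ and, for
each $R\ge1$, $m_0=m_0(G^0,R)$ such that the following holds in both {\rm(W)}
and {\rm(S)}. The measures $\mathbb P_L$ converge to a measure $\mathbb P$ on
perfect matchings of $G$. There are $\nu>0$, $\bar p\in\mathbb T^2$ with
$2\bar p\ne0$, a linear bijection $\Phi(x)=\beta x_1-\alpha x_2$ from $\R^2$
to $\mathbb C$, and constants $\Gamma_e,\Gamma'_e\in\mathbb C$ such that, for
fixed edges $e,e'$ and $|x|\to\infty$,
\begin{equation}\label{twopoint}
\E(\one_{e+mx};\one_{e'})=2\Re\left[\frac{\Gamma_e\Gamma_{e'}}{\Phi(x)^2}
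+\frac{\Gamma'_e\overline{\Gamma'_{e'}}\,e^{2i\bar p\cdot x}}
{|\Phi(x)|^{2\nu}}\right]+O(|x|^{-5/2}).
\end{equation}
Moreover, $\nu\to1$ as $\lambda_0\to0$ or $m\to\infty$, uniformly in the extra
edges and their weights. If in {\rm(W)} there are finitely many extra edges
per period, with weights $\lambda\tilde t_e$, then
$\nu,\bar p,\alpha,\beta,\Gamma_e,\Gamma_e'$ are analytic in $\lambda$ near
$0$.
\end{theorem}

The same $\nu$ is the amplitude of the height fluctuations.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, let $x^{(1)},\dots,x^{(4)}\in\Z^2$ be
distinct and set $\Phi_{ij}=\Phi(x^{(i)}-x^{(j)})$. Then
\[
\E\big(h(x^{(1)})-h(x^{(2)});h(x^{(3)})-h(x^{(4)})\big)
=\frac{\nu}{2\pi^2}\log\left|\frac{\Phi_{14}\Phi_{23}}{\Phi_{13}\Phi_{24}}\right|
+O\Big(\max_{i\ne j}|x^{(i)}-x^{(j)}|^{-1/2}\Big).
\]
\end{theorem}

\begin{theorem}\label{th3}
In the setting of Theorem \ref{th1}, let $F\in C_c^\infty(\R^2)$ have zero
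integral. As $\epsilon\to0$, the variable
$\epsilon^2\sum_xF(\epsilon x)(h(x)-\E h(x))$ converges in law to a centered
Gaussian of variance
\[
-\frac{\nu}{2\pi^2}\iint F(x)F(y)\log|\Phi(x-y)|\,dx\,dy .
\]
\end{theorem}

\begin{remark}
After rescaling the period to one, (W) contains the models of \cite{GRT}. The
uniformly weighted square lattice with periods $(1,\pm1)$ satisfies Assumption
\ref{ass1}, with $2p=(\pi,\pi)$. So (W) also contains this lattice with all
knight's moves added at small weight. For the same lattice, (S) allows every
large odd $m$. It includes, for example, the \emph{uniform} measure on perfect
matchings when one knight's move is added per cell.
\end{remark}

At a node the answer depends on a number $\mathfrak D$, defined in \eqref{defD}
below. It is a quadratic form in the weights of the extra edges, computed from
finitely many entries of $K^{-1}$.

\begin{theorem}\label{th4}
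Let Assumption \ref{ass2} hold. Add finitely many extra edges per period,
$\Z^2$-periodically, with weights $\lambda\tilde t_e$, and suppose that
$\mathfrak D\ne0$. For all small $\lambda>0$ there is a cell size
$m\asymp1/\lambda$ such that $\mathbb P_L$ converges, and:
\begin{itemize}
\item[(i)] if $\mathfrak D>0$, then \eqref{twopoint} and the conclusions of
Theorems \ref{th2} and \ref{th3} hold, with $\nu\to1$ as $\lambda\to0$;
\item[(ii)] if $\mathfrak D<0$, then
$\sup_{x,y}\operatorname{Var}(h(x)-h(y))<\infty$.
\end{itemize}
\end{theorem}

\section{Grassmann representation of the generating function}\label{sec:grass}

\subsection{Kasteleyn signs for graphs with crossings}\label{sec:signs}

For $e=(b,w)$ let $v_e=y(w)-y(b)$. Identify the black and the white vertex
with the same $(y,j)$. A perfect matching $M$ on the torus $\R^2/n\Z^2$ then
becomes a permutation, with sign $\sgn M$. Its winding vector is
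$u(M)=n^{-1}\sum_{e\in M}v_e\in\Z^2$. We write $\crs(S)$ for the number of
crossings among the edges of a set $S$.

\begin{lemma}\label{lem:sign}
There are $\Z^2$-periodic signs $s_e$, $e\in E^0\cup N$, such that for every
$n$, and every perfect matching $M$ of $\R^2/n\Z^2$ whose edges are simple
arcs on that torus,
\[
\sgn M\prod_{e\in M}s_e=(-1)^{\crs(M)+u_1u_2+u_1+u_2},\qquad u=u(M).
\]
\end{lemma}

\begin{proof}
Consider $k$ oriented closed curves in general position on the flat torus,
with $c$ double points, total turning angle $2\pi r$ and total homology class
$u$. We recall the classical congruence (cf.\ \cite{Johnson})
\begin{equation}\label{whitney}
k+c+r\equiv u_1u_2+u_1+u_2\pmod 2 .
\end{equation}
Indeed, the oriented smoothing of a double point changes $k$ by $\pm1$ and
preserves $r$ and $u$, so we may assume $c=0$. A contractible component then
has $r=\pm1$. The other components have $r=0$ and classes $\pm u_0$ with $u_0$
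primitive, so their number is odd exactly when $u\notin2\Z^2$.

Inside each unit square, join each white vertex to the black vertex of the
same type by an auxiliary arc. Choose these arcs simple, disjoint, generic and
periodic, each with a marked point where its direction is $(1,0)$. Together
with $M$ they form closed curves of class $u(M)$, one for each cycle of the
permutation. Hence $\sgn M=(-1)^{|M|+k}$.

Let $c_e$ be the number of crossings of $e$ with auxiliary arcs. Let
$2\pi r_e$ be the turning angle from the marked point before $e$ to the marked
point after $e$. Both are integers that depend only on $e$, and
$c=\crs(M)+\sum_Mc_e$, $r=\sum_Mr_e$. By \eqref{whitney} we can take
$s_e=(-1)^{1+c_e+r_e}$.
\end{proof}

On $E^0$ these are Kasteleyn signs. We let $K(b,w)$ be the sum of $s_et_e$
over the edges of $E^0$ joining $b$ to $w$. Our Fourier conventions are
\[
\hat K(k)_{j(b)j'}=\sum_{w:\,j(w)=j'}K(b,w)e^{-ik\cdot(y(w)-y(b))},\quad
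K^{-1}(w,b)=\int\frac{dk}{(2\pi)^2}\hat K(k)^{-1}_{j(w)j(b)}
e^{-ik\cdot(y(w)-y(b))}.
\]

\subsection{The partition function as a non-Gaussian integral}

Attach Grassmann variables $\psi^+_b,\psi^-_w$ to the vertices in a
fundamental domain of $G_L$ centered at the origin, with
$\int D\psi\,e^{-\psi^+B\psi^-}=\det B$. Given $\theta\in\{0,1\}^2$, extend
them to the plane by $\psi^\pm_{v+mLe_i}=(-1)^{\theta_i}\psi^\pm_v$. Let
$c_{(0,0)}=-1$ and $c_\theta=1$ otherwise. For sources $A_e$, put
\[
E_e=-s_et_ee^{A_e}\psi_b^+\psi_w^-,\qquad E^S=\prod_{e\in S}E_e,\qquad
t^S=\prod_{e\in S}t_e .
\]
Write $e\sim f$ if $e$ and $f$ cross an odd number of times. For a non-empty
edge set $S$, let
\[
a(S)=\sum_{\mathcal G}(-2)^{\#\text{links of }\mathcal G},
\]
where $\mathcal G$ runs over the connected spanning subgraphs of the graph
$(S,\sim)$. For a set $I$ of extra edges, let
\[
\cO_I=(-1)^{\crs(I)}\,\frac{E^I}{t^I}\prod_f(1-2E_f),
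\]
where $f$ runs over the edges of $E^0$ that cross $I$ an odd number of times.

\begin{proposition}\label{prop:rep}
One has
\begin{equation}\label{Zrep}
Z_L(A):=\sum_M\prod_{e\in M}t_ee^{A_e}=\frac12\sum_\theta c_\theta\int D\psi\;\Xi,
\end{equation}
where
\begin{equation}\label{Xi}
\Xi=\sum_S(-1)^{\crs(S)}E^S
=\prod_{f\in E^0}(1+E_f)\sum_It^I\cO_I=e^{-\psi^+K\psi^-+V}
\end{equation}
and
\begin{equation}\label{V}
V=\sum_{f\in E^0}(1-e^{-A_f})E_f+\sum_{S\not\subset E^0}a(S)E^S .
\end{equation}
\end{proposition}

\begin{proof}
The integral of $E^S$ vanishes unless $S$ is a perfect matching. In that case
it equals $(-1)^{\theta\cdot u(S)}\sgn S\prod_Ss_et_ee^{A_e}$. Since
$\frac12\sum_\theta c_\theta(-1)^{\theta\cdot u}=(-1)^{u_1u_2+u_1+u_2}$, Lemma
\ref{lem:sign} gives \eqref{Zrep} with the first form of $\Xi$.

The $E_e$ commute and square to zero. The second form follows by summing over
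$S\cap E^0$ at fixed $I=S\cap N$, using $1-E_f=(1+E_f)(1-2E_f)$. For the
third, expand $(-1)^{\crs(S)}=\prod_{\{e,f\}\subset S}(1-2\cdot\one_{e\sim f})$
as a sum over graphs and split each graph into its components. This gives
$\Xi=\exp\sum_Sa(S)E^S$. Finally, $a(S)=0$ if $S\subset E^0$ and $|S|\ge2$.
\end{proof}

The factors $1-2\cdot\one_{e\sim f}$ have modulus one. Penrose's tree-graph
inequality \cite{Penrose} therefore gives
\begin{equation}\label{penrose}
|a(S)|\le2^{|S|-1}\,\#\{\text{spanning trees of }(S,\sim)\}.
\end{equation}

\subsection{Generating function and Ward identity}

We consider finitely many observables at a time, together with their
translates by $mx$. They have the form $O_{x,i}=\sum_ec_{x,i}(e)\one_e$ with
integer coefficients. For $i=1,2$ we take $O_{x,i}=\mathcal J_{x,i}$. Next,
$O_{x,3}$ is the sum of $\ell_e$ over the dimers starting in $B_x$. The
remaining ones are indicators $\one_{e+mx}$ of arbitrarily chosen edges. Note
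that $\sum_{x,i}|c_{x,i}(e)|\le C\ell_e$. We set
\[
A_e=\sum_{x,i}c_{x,i}(e)A_{x,i},\qquad J_{x,i}=e^{A_{x,i}}-1 .
\]
We also attach one pair of Grassmann sources $\phi^\pm_x$ to each cell. Given
an $m\Z^2$-periodic function $\mathsf f$ on the vertices, with values in
$[-1,1]$, let $\eta^-_b=m^{-3/2}\mathsf f(b)\phi^-_x$ and
$\eta^+_w=m^{-3/2}\mathsf f(w)\phi_x^+$ for $b,w\in B_x$. Define
\begin{equation}\label{W}
e^{\cW_L(A,\phi)}=\frac12\sum_\theta c_\theta\int D\psi\;\Xi\;
e^{\psi^+\eta^-+\eta^+\psi^-}.
\end{equation}
Let $G(y,z)$ and $G_i(x,y,z)$ be the limits as $L\to\infty$ of
$\partial_{\phi^-_z}\partial_{\phi^+_y}\cW_L$ and
$\partial_{A_{x,i}}\partial_{\phi^-_z}\partial_{\phi^+_y}\cW_L$ at zero
sources. Put
\[
\hat G(k)=\sum_ye^{ik\cdot y}G(y,0),\qquad
\hat G_i(k,u)=\sum_{x,z}e^{-iu\cdot x-ik\cdot z}G_i(x,0,z).
\]

\begin{proposition}\label{prop:WI}
If these limits exist and are translation invariant, then
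\begin{equation}\label{WI}
\sum_{j=1,2}(e^{-iu_j}-1)\hat G_j(k,u)=\hat G(k+u)-\hat G(k).
\end{equation}
This remains true if some of the terms $t^I\cO_I$ are deleted from \eqref{Xi}.
\end{proposition}

\begin{proof}
Substitute $\psi^\pm_v\to e^{\pm i\vartheta_x}\psi^\pm_v$ for $v\in B_x$. The
Jacobian is one. An edge from $B_x$ to $B_{x'}$ acquires the phase
$\vartheta_x-\vartheta_{x'}$. By telescoping along its arc, this is the same
as adding $i(\vartheta_y-\vartheta_{y+e_j})$ to every $A_{y,j}$, $j=1,2$. Thus
\[
\cW_L(A,e^{\pm i\vartheta}\phi^\pm)
=\cW_L\big(A_{y,j}+i(\vartheta_y-\vartheta_{y+e_j}),\phi\big).
\]
Differentiation gives
$\sum_j[G_j(x,y,z)-G_j(x-e_j,y,z)]=(\delta_{xy}-\delta_{xz})G(y,z)$, whose
Fourier transform is \eqref{WI}.
\end{proof}

\section{Proof of Theorems \ref{th1}--\ref{th3} and \ref{th4}(i)}
\label{sec:proofs}

The following analogue of \cite[Proposition 4]{GRT} is proved in Section
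\ref{sec:RG}.

\begin{proposition}\label{prop:main}
Consider {\rm(W)} with $\lambda_0$ small, {\rm(S)} with $m_0$ large, or the
setting of Theorem \ref{th4}{\rm(i)}. For a suitable $\mathsf f$, and possibly
after deleting from \eqref{Xi} terms that do not contribute to $Z_L(A)$, all
derivatives of $\cW_L$ at zero sources have translation invariant limits.
There are a small real number $\tau$ and data $\bar p,\alpha,\beta$ as in
Theorem \ref{th1} such that, with $\nu=(1-\tau)/(1+\tau)$ and
$D(k)=\alpha k_1+\beta k_2$:
\begin{itemize}
\item[(a)] The limit of $\partial_{A_{x,j}}\partial_{A_{0,j'}}\cW_L$ is given
by the right side of \eqref{twopoint}, with constants $\Gamma_j,\Gamma'_j$
attached to the observables.
\item[(b)] As $k\to0$, one has $|\hat G(\bar p+k)|\ge c|k|^{-3/4}$ and
\begin{multline*}
\hat G_j(\bar p+k,k)=\frac{2\pi}{\sqrt{1-\tau^2}}
\left(\frac{\Gamma_j}{D(k)}-\tau\frac{\overline{\Gamma_j}}{\overline{D(k)}}\right)
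\big[\hat G(\bar p+2k)-\hat G(\bar p+k)\big]\\
+o\big(|\hat G(\bar p+k)|/|k|\big).
\end{multline*}
\item[(c)] For $n\ge3$, the joint cumulant of $n$ height differences between
$2n$ distinct points is $O(r^{-c})$, where $r$ is the least distance between
the points and $c>0$.
\end{itemize}
The assertions of Theorems \ref{th1} and \ref{th4}{\rm(i)} on the limit
$\nu\to1$ and on analyticity hold.
\end{proposition}

\begin{proof}[Proof of the theorems]
All moments of $O_{0,3}$ are bounded uniformly in $L$, so no dimer escapes to
infinity. The edges with $\ell_e>r$ contribute at most
$C\sum_xO_{x,3}\one\{O_{x,3}\ge\max(r,|x|-C)\}$ to a current at the origin.
This tends to zero in every $L^n$ as $r\to\infty$, uniformly in $L$. Hence
$\mathbb P$ exists, $h$ is well defined, and the limits of the
$A$-derivatives of $\cW_L$ are cumulants under $\mathbb P$. Now (a) gives
\eqref{twopoint}.

Fix $k_0\ne0$ and let $k=2^{-n}k_0$. Since $2^{3/4}>4/3$, the lower bound in
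(b) implies $|\hat G(\bar p+2k)|\le\frac34|\hat G(\bar p+k)|$ for infinitely
many $n$. Along these $n$, insert (b) in \eqref{WI} and divide by
$\hat G(\bar p+2k)-\hat G(\bar p+k)$. In the limit we get
\[
X+\tau\overline X=\sqrt{1-\tau^2},\qquad
X=-2\pi i\,\frac{(\Gamma_1,\Gamma_2)\cdot k_0}{D(k_0)} .
\]
So $X$ is real and equals $\sqrt\nu$. Since $k_0$ is arbitrary,
$(\Gamma_1,\Gamma_2)=\frac{i\sqrt\nu}{2\pi}(\alpha,\beta)$. By \eqref{height},
the constant $\Gamma$ attached to $h(x+e_j)-h(x)$ is
\begin{equation}\label{haldane}
-\frac{i\sqrt\nu}{2\pi}\,\Phi(e_j).
\end{equation}

This is the identity of \cite[Proposition 5]{GRT}. The remaining steps are
those of \cite[Sections 4 and 6]{GRT}, which use only (a), (c),
\eqref{haldane} and the path independence of height differences. Sum (a) along
two well separated paths, from $x^{(1)}$ to $x^{(2)}$ and from $x^{(3)}$ to
$x^{(4)}$. By \eqref{haldane}, the first term of \eqref{twopoint} gives a
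Riemann sum for
\[
-\frac{\nu}{2\pi^2}\Re\int_{\Phi(x^{(1)})}^{\Phi(x^{(2)})}
\int_{\Phi(x^{(3)})}^{\Phi(x^{(4)})}\frac{dz'\,dz}{(z-z')^2}
=\frac{\nu}{2\pi^2}\log\left|\frac{\Phi_{14}\Phi_{23}}{\Phi_{13}\Phi_{24}}\right|.
\]
The oscillating term and the remainder go into the error of Theorem \ref{th2};
see \cite[Section 5.2]{GMT20}. Since $F$ has zero integral, the variable in
Theorem \ref{th3} is, up to a negligible term, an average of height
differences at distances of order $1/\epsilon$. Its variance converges by
Theorem \ref{th2}, and its higher cumulants tend to zero by (c); see
\cite[Section 7.3]{GMT17}.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:RG}

We argue along sequences. Take any sequence of models with $\lambda_0\to0$ in
(W), with $m\to\infty$ and $R$ fixed in (S), or with $\lambda\to0$ at a node.
It suffices to find a subsequence along which the proposition eventually
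holds, with $\tau\to0$. Constants $C,c>0$ are uniform along the subsequence,
except in errors that vanish as $L\to\infty$.

\subsection{Norms and two known results}\label{sec:tools}

We will use the fields $\psi_v^\pm$, placed at $v/m$, and scalar fields
$\varphi^\pm_x$, placed at $x$ like the sources. A \emph{potential} is a
family, indexed by $(L,\theta)$, of power series in $J$ and in Grassmann
variables, with the following properties.
\begin{itemize}
\item Its coefficients are real and invariant under translations by cells.
\item Each monomial has as many $+$ as $-$ variables.
\item Up to terms that are $O(e^{-c\sqrt L})$, it is the periodization, with
boundary condition $\theta$, of one series on the plane. This includes the
constant term.
\end{itemize}
For a monomial $X$ with coefficient $c_X$, let $|X|$ and $n(X)$ be its degrees
in the Grassmann variables and in $J$. Let $\delta(X)$ be the length of the
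shortest tree connecting its positions. Set
\[
\|V\|_H=\lim_{\rho\downarrow0}\ \limsup_{L\to\infty}\ \max_\theta\
\frac1{L^2}\sum_{X\ne1}|c_X|H^{|X|}\rho^{n(X)}e^{\kappa\sqrt{\delta(X)}} .
\]
If this is finite, it equals the norm of $V|_{J=0}$. So for the terms
containing $J$ we only need convergence for some $\rho>0$, with no uniformity.
For a kernel $g$, let $\|g\|_1$ be the largest row or column sum of
$|g|e^{\kappa\sqrt{\rm distance}}$. We take $\kappa>0$ smaller than the decay
rates in Lemma \ref{lem:dec}. A linear substitution whose weighted row sums
are at most $B$ turns a bound on $\|\cdot\|_{BH}$ into a bound on
$\|\cdot\|_H$.

Let $(P_g*F)(\psi)$ be the Gaussian average of $F(\psi+\zeta)$, where
$\langle\zeta^-_w\zeta^+_b\rangle=g(w,b)$. We say that $g$ has Gram constant
$\gamma$ if $g(w,b)=\langle U_w,U'_b\rangle$ for vectors of norm at most
$\gamma$. One can take $\gamma^2=\|g\|_1$. If $g$ is $\Z^2$-periodic with a
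continuous symbol, one can also take $\gamma^2=\int\|\hat g(k)\|dk$ for large
$L$. The first known result is the single-scale estimate; see
\cite[Section 4]{GM} and \cite{SW}.

\begin{lemma}\label{lem:single}
Let $V$ be a potential and let $g$ be real and $m\Z^2$-periodic, with Gram
constant $\gamma$. Take $\upsilon=1$, or $\upsilon=m^{-2}$ if $V|_{J=0}$ is
$\Z^2$-periodic. There is a universal $C$ such that, if
$\xi:=C\upsilon\|g\|_1\gamma^{-2}\|V\|_{H+2\gamma}\le1$, then $\log P_g*e^V$
is a potential and
\[
\|P_g*V\|_H\le\|V\|_{H+2\gamma},\qquad
\|\log P_g*e^V-P_g*V\|_H\le\xi\|V\|_{H+2\gamma}.
\]
\end{lemma}

To check the normalization, recall that the tree expansion and Gram's
inequality bound the term of order $n$ by
\[
\frac1{n!}\sum_T\prod_id_i!\;
\big(2\upsilon\|g\|_1\gamma^{-2}\big)^{n-1}\|V\|^n_{H+2\gamma}.
\]
Here $T$ runs over the trees on $n$ points and $d_i$ are the degrees. By
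Cayley's formula, $\sum_T\prod_id_i!\le8^nn!$. The factor $\upsilon$ appears
because, at a vertex other than the root, the sum over translations is already
contained in $\|g\|_1$. For the dependence on $L$, see
\cite[Section 5.1]{GRT}.

The second known result is the infrared analysis. We call
$\mathsf m:\mathbb T^2\to\mathbb C$ a \emph{critical symbol} if it is of
Gevrey class $2$, satisfies $\mathsf m(-k)=\overline{\mathsf m(k)}$, has
exactly two zeros $\pm q$ as in Assumption \ref{ass1}, and is analytic near
them. We use the same letter for a symbol and its convolution operator.

\begin{theoremA}[{\cite[Section 6]{GMT20}, \cite[Sections 5.3--6]{GRT}}]
Given a critical symbol $\mathsf m$ and $\kappa,C_0>0$, there is $H_0$ with
the following property. Let $\mathsf b^+,\mathsf b^-,\mathsf b^0$ be real
convolution operators with $\|\cdot\|_1\le C_0$ and
$|\mathsf b^\pm(q)|\ge1/C_0$. Let $\cV(\varphi,J,\phi)$ be a potential with
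$\|\cV\|_H\le1$ for some $H\ge H_0$. For $L$ even, let
\begin{equation}\label{normal}
e^{\cW_L}=\frac12\sum_\theta c_\theta\int D\varphi\;
e^{-\varphi^+\mathsf m\varphi^-+\varphi^+\mathsf b^+\phi^-
+\phi^+\mathsf b^-\varphi^-+\phi^+\mathsf b^0\phi^-+\cV}.
\end{equation}
Then the derivatives of $\cW_L$ at zero sources have translation invariant
limits. These satisfy {\rm(a)} and {\rm(b)} of Proposition \ref{prop:main},
with $\tau=O(1/H)$, and $\tau,\bar p,\alpha,\beta$ do not depend on the source
terms. If the derivatives in $A_{x,1},A_{x,2}$ are the cumulants of a
divergence-free current, then {\rm(c)} holds too. If $\cV$ is analytic in a
parameter $\lambda$ and one can take $H=|\lambda|^{-c}$, then the constants
are analytic in $\lambda$.
\end{theoremA}

\begin{remark}
In \cite{GMT20,GRT} this is not displayed as a separate theorem. The
conclusions are stated for the dimer models of those papers, and they are
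proved from the properties listed above. This is also how
\cite[Section 5.3]{GRT} invokes \cite{GMT20}. We give the correspondence, with
the numbering of the arXiv version of \cite{GRT}.

After rescaling $J$, our norm bound implies the kernel bound (5.11) there, with
$\lambda=1/H$. The properties of a potential are those that accompany that
bound. The operators $\mathsf b^\pm$ are the leading parts of the kernels
$W_{1,0,1}$, and the lower bound on them makes the constant $I$ of Section 5.4
there non-zero. Statement (a) is (4.1), with the remainder of Theorem 1.
Statement (b) is obtained from (4.2)--(4.5) by eliminating the functions of
the reference model. Statement (c) is (6.2).

The sum over $\theta$ also uses the signs of the free determinants. For any
critical symbol, $c_\theta\prod_k\mathsf m(k)\ge0$, where $k$ runs over
$\frac{2\pi}L(\Z^2+\theta/2)$ modulo $2\pi$. Indeed, the momenta pair into
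conjugates, except for the four points $\{0,\pi\}^2$, which belong to
$\theta=0$. Say $\sin q_1\ne0$. For $k_1\in\{0,\pi\}$, the sign of
$\mathsf m(k_1,0)\mathsf m(k_1,\pi)$ is given by the parity of the winding
number of $\mathsf m(k_1,\cdot)$, and the two winding numbers differ by one.
\end{remark}

\subsection{Reduction to one field per cell}

Suppose that to each model of the sequence we associate a real
$\Z^2$-periodic operator $K'$, with uniformly bounded range and entries.
Suppose that $\det\hat K'$ vanishes at $\pm p'$ and that
\begin{equation}\label{hyp}
\begin{gathered}
\dist(2mp',2\pi\Z^2)\ge c,\qquad
\|\hat K'(k)^{-1}\|\le\frac C{\dist(k,\{\pm p'\})},\\
\text{all singular values of $\hat K'(p')$ but one are at least }c/m .
\end{gathered}
\end{equation}
In (W) and (S) this holds with $K'=K$ and $p'=p$.

\begin{lemma}\label{lem:dec}
Along a subsequence, there are a fixed critical symbol $\mathsf m$ and real
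kernels $g,\A^\pm,\Delta$ such that, for every Grassmann polynomial $F$,
\begin{equation}\label{change}
\int D\psi\,e^{-\psi^+K'\psi^-}F(\psi)=e^{E_0L^2+O(e^{-c\sqrt L})}
\int D\varphi\,e^{-\varphi^+(\mathsf m+\Delta)\varphi^-}(P_g*F)(\A\varphi).
\end{equation}
Here $(\A\varphi)^\pm_v=\sum_x\A^\pm(v,x)\varphi^\pm_x$, the prefactor does
not depend on $F$, and $E_0$ does not depend on $L,\theta$. Moreover,
$\|\Delta\|_1\to0$, $g$ is $\Z^2$-periodic, and
\begin{equation}\label{bounds}
|g(w,b)|\le\frac{Ce^{-c\sqrt{|w-b|/m}}}{1+|w-b|},\qquad
|g-K'^{-1}|\le\frac Cm,\qquad
|\A^\pm(v,x)|\le\frac C{\sqrt m}e^{-c\sqrt{|v/m-x|}}.
\end{equation}
Finally, $\|\hat g\|\le Cm$, and $\hat g=\hat K'^{-1}$ at distance more than
$1/m$ from $\pm p'$.
\end{lemma}

\begin{proof}
\emph{The pole.} Choose orthonormal bases in which $\hat K'(p')=\diag(0,W_0)$.
For complex $u$ with $|u|<r_0$, write
\[
\hat K'(p'+u/m)=\begin{pmatrix}T&U\\U'&W\end{pmatrix}.
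\]
The blocks $T,U,U',W-W_0$ are $O(|u|/m)$. By \eqref{hyp}, $\|W^{-1}\|\le Cm$
if $r_0$ is a small constant. Schur's formula gives
\begin{equation}\label{schur}
\hat K'(p'+u/m)^{-1}=\frac m{\sigma(u)}a^-(u)\otimes a^+(u)+\diag(0,W^{-1}),
\end{equation}
with $\sigma=m(T-UW^{-1}U')$, $a^-=(1,-W^{-1}U')$ and $a^+=(1,-UW^{-1})$.
These three functions are analytic and uniformly bounded, with $\sigma(0)=0$
and $|a^\pm(0)|=1$. The top left entry of \eqref{schur} and \eqref{hyp} give
$|\sigma(u)|\ge c|u|$ for real $u$. Along a subsequence,
$\sigma\to\sigma_\infty$ locally uniformly and $mp'\to q$ in $\mathbb T^2$,
with $2q\ne0$. From now on we express $a^\pm$ in the original bases.

\emph{The symbol.} We construct a critical symbol with
$\mathsf m(q+u)=\sigma_\infty(u)$ for $|u|\le r_1$, for some $r_1>0$. Say
$\sin q_1\ne0$. Define real functions $P_1$ (even) and $P_2$ (odd) by
\[
P_1+iP_2=1-\exp\big(\cos k_1-\cos q_1+i(q_2\sin k_1/\sin q_1-k_2)\big).
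\]
Their only common zeros are $\pm q$, where their differentials are
independent. For real $z_1,\dots,z_4$ with $z_4\ne0$, the function
\[
e^{z_1+iz_2\sin k_1}\big(P_1+(z_3\sin k_1+iz_4)P_2\big)
\]
is a critical symbol. The $z_j$ can be chosen so that its differential at $q$
is that of $\sigma_\infty$ at $0$. Interpolate between this function and
$\sigma_\infty(\cdot-q)$ in a small ball, with a Gevrey cutoff, and
symmetrically near $-q$. The two functions differ by $O(|u|^2)$, so no zero is
created. This defines $\mathsf m$.

Near $q$, let $\Delta(k)$ be $\sigma(k-mp')-\sigma_\infty(k-q)$ times a fixed
Gevrey cutoff, which is one on $|k-q|\le r_1/2$ and zero outside
$|k-q|\le r_1$. Extend it by $\Delta(-k)=\overline{\Delta(k)}$. Then
$\|\Delta\|_1\to0$, and eventually $\mathsf m+\Delta$ vanishes only at
$\pm mp'$.

\emph{The kernels.} Let $\chi$ be an even Gevrey cutoff, equal to one near $0$
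and supported in $|u|\le r_1/4$. For $k=mp'+u$, define
\begin{equation}\label{defA}
\sum_x\A^\pm(v,x)e^{\pm ik\cdot x}
=m^{-1/2}\chi(u)\,a^\pm_{j(v)}(u)\,e^{\pm i(p'+u/m)\cdot y(v)} .
\end{equation}
Take the complex conjugate at $-k$, and zero elsewhere. Gevrey regularity
gives the bound on $\A^\pm$. If $\varphi$ has covariance
$(\mathsf m+\Delta)^{-1}$, the change of variables $k'=p'+u/m$ shows that the
covariance of $\A\varphi$ is $\Z^2$-periodic. Its symbol is
$m\chi^2a^-\otimes a^+/\sigma$ near $p'$, and the conjugate near $-p'$. Let
$g$ be $K'^{-1}$ minus this covariance. The subtracted symbol has $L^1$ norm
$O(1/m)$, which is the second bound in \eqref{bounds}.

By \eqref{schur}, $\hat g$ has no pole. Split it with Gevrey cutoffs into
pieces indexed by dyadic $s\in[1,m]$, where $\dist(k,\{\pm p'\})$ is of order
$1/s$, or at most of that order for the last piece. Each piece is supported on
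an area $O(s^{-2})$. It is a sum of cutoffs on the scale $1/s$ times functions
that are analytic and $O(s)$ in a complex neighborhood of radius $c/s$ of the
support. This follows from \eqref{hyp} and a Neumann series, and from
$\|W^{-1}\|\le Cm$. So each piece contributes at most
$Cs^{-1}e^{-c\sqrt{|w-b|/s}}$. Summing over $s$ gives the first bound in
\eqref{bounds}.

\emph{The identity.} If no allowed momentum is a zero, \eqref{change} is the
addition principle for Gaussian integrals, with prefactor $\prod_k\varrho(k)$.
Here $k$ runs over $\frac{2\pi}L(\Z^2+\theta/2)$ modulo $2\pi$, and
\[
\varrho(k)=\frac{\prod_{k':\,mk'=k}\det\hat K'(k')}{\mathsf m(k)+\Delta(k)} .
\]
The zeros cancel, so $\varrho$ is Gevrey and nowhere zero. The general case
follows by continuity under a small shift of all momenta. Since
$\varrho(-k)=\overline{\varrho(k)}$, we can write
$\varrho=\pm e^{in\cdot k+\varpi(k)}$, with $n\in\Z^2$ and $\varpi$ periodic,
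Gevrey and of real mean. For even $L$, the factors $\pm e^{in\cdot k}$
multiply to one. Poisson summation for $\varpi$ gives the stated form of the
prefactor.
\end{proof}

\begin{lemma}\label{lem:crit}
Write $\Xi=e^{-\psi^+K'\psi^-}Y$. Suppose that $P_g*Y=e^{\Veff}$, where
$\Veff$ is a potential and, along the subsequence,
\begin{equation}\label{crit}
\|\Veff\|_{H/\sqrt m}\to0\quad\text{for every fixed }H .
\end{equation}
Then Theorem A eventually applies to \eqref{W}, and $\tau\to0$.
\end{lemma}

\begin{proof}
Completing the square,
\[
P_g*\big(Ye^{\psi^+\eta^-+\eta^+\psi^-}\big)
=\exp\big(\psi^+\eta^-+\eta^+\psi^-+\eta^+g\eta^-
+\Veff(\psi^++\eta^+g,\psi^-+g\eta^-)\big).
\]
Insert $\psi=\A\varphi$ and use \eqref{change}. We obtain \eqref{normal},
where the first three terms above define
$\mathsf b^+,\mathsf b^-,\mathsf b^0$. Up to a constant, $\cV$ is the last
term minus $\varphi^+\Delta\varphi^-$.

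By \eqref{bounds}, $\|g\|_1\le Cm$. Since $\eta$ carries the factor
$m^{-3/2}$, the operators $\mathsf b$ have bounded norms, and the substitution
in $\Veff$ has weighted row sums at most $C/\sqrt m$. Hence $\|\cV\|_H\to0$
for each $H$.

By \eqref{defA},
\[
|\mathsf b^-(mp')|=m^{-2}\Big|\sum_{w\in B_0}\mathsf f(w)\mathsf a(w)\Big|,
\qquad \mathsf a(w)=a^-_{j(w)}(0)e^{-ip'\cdot y(w)},
\]
and $\sum_{w\in B_0}|\mathsf a(w)|^2=m^2$. On the white vertices of $B_0$, let
$\mathsf f$ be $\Re\mathsf a$ or $\Im\mathsf a$, whichever has the larger
$\ell^2$ norm. Then $|\mathsf b^-(mp')|\ge1/2$, so eventually
$|\mathsf b^-(q)|\ge1/4$. The black vertices and $\mathsf b^+$ are treated in
the same way.
\end{proof}

It remains to verify \eqref{crit} in the three cases.

\subsection{Weak edges}

\begin{lemma}\label{lem:weak}
Let $m=1$ and $H\ge1$, and let the weights on $N$ be complex numbers with
$|t_e|\le\lambda^{\ell_e}$. Then \eqref{V} satisfies
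$\|V\|_H\le CH^2\lambda^c$, provided the right side is at most one.
\end{lemma}

\begin{proof}
The first sum in \eqref{V} vanishes at $J=0$. In the second, consider $S$ with
$a(S)\ne0$ and let $\ell(S)=\sum_S\ell_e$. Every planar edge of $S$ crosses an
extra edge of $S$, and an extra edge $e$ meets at most $C\ell_e$ planar edges.
Hence $\ell(S\cap N)\ge c\ell(S)$. The tree length of $E^S$ is at most
$C\ell(S)$. For small $\rho$, the factor $e^{A_e}$ costs at most $2^{\ell_e}$.

By \eqref{penrose}, the norm is at most the sum of $z^{\ell(S)}$ over trees of
the relation $\sim$ rooted at an edge starting in $B_0$. Here $S$ is the set
of edges in the tree and $z=CH^2\lambda^c$. At most $C\ell_en^4$ edges $f$
with $\ell_f=n$ meet $e$. So $\sum_{f\sim e}(3z)^{\ell_f}\le\ell_e$ for small
$z$.

Let $\Sigma_e^{(n)}$ be the sum of $z^{\ell(S)-\ell_e}$ over trees of depth at
most $n$ rooted at $e$. By induction on $n$,
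\[
\Sigma_e^{(n+1)}\le\prod_{f\sim e}\big(1+z^{\ell_f}\Sigma_f^{(n)}\big)
\le3^{\ell_e}.
\]
Summing over the root gives $C\sum_nn^2(3z)^n\le Cz$.
\end{proof}

Clusters with $\ell(S)<L/4$ are the same on the torus and in the plane, and
the others are exponentially small in $L$. So $V$ is a potential. In case (W),
$g$ is fixed and $\Delta=0$, and Lemmas \ref{lem:single} and \ref{lem:weak}
give \eqref{crit}. For finitely many extra edges with weights
$\lambda\tilde t_e$, the same lemmas show that $\cV$ is analytic in $\lambda$
and that $\|\cV\|_{|\lambda|^{-c}}\le1$. This proves Proposition
\ref{prop:main} in case (W).

\subsection{Sparse edges}

Here we use the second form of $\Xi$ in \eqref{Xi}. For a finite set
$I\subset N$, let
\[
z_I=(P_{K^{-1}}*\cO_I)\big|_{\psi=0,\,A=0}.
\]
Let $G^0-I$ be $G^0$ with the endpoints of $I$ removed. We call $I$
\emph{feasible} if it is a matching and $G^0-I$ has a perfect matching.

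\begin{lemma}\label{lem:pos}
If $I$ is feasible, then $z_I>0$.
\end{lemma}

\begin{proof}
Let $Z_n$ and $Z_n(I)$ be the partition functions of $G^0/n\Z^2$, before and
after removing one copy of the endpoints of $I$. Proposition \ref{prop:rep}
does not use periodicity of the weights. It shows that $Z_n(I)/Z_n$ is a
combination of the four Gaussian averages of $\cO_I$, with coefficients
$c_\theta\det K_\theta/(2Z_n)$. Here $K_\theta$ is $K$ with boundary condition
$\theta$. The coefficients are bounded and sum to one. Let $n\to\infty$ with
$\dist(2np,2\pi\Z^2)\ge1/R$. The allowed momenta stay at distance $c/n$ from
$\pm p$, so $K_\theta^{-1}\to K^{-1}$. Hence $Z_n(I)/Z_n\to z_I$.

Let $\mathbb P^0$ be the limit of the planar torus measures. It is liquid, so
the union of two independent samples almost surely has infinitely many cycles
around the origin \cite[Theorem 4.8]{KOS}. Thus $\mathbb P^0$-almost every $M$
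has an alternating cycle surrounding any given finite set. Fix such an $M$. We
claim that it can be turned into a perfect matching of $G^0-I$ by changing
finitely many edges.

Orient the edges of $M$ from white to black, and the other edges of $G^0$ from
black to white. Let $I_\circ$ and $I_\bullet$ be the white and black endpoints
of $I$, and let $k=|I|$. Let $M'$ be a perfect matching of $G^0-I$. For some
$r$, the symmetric difference $M\triangle M'$ contains $k-r$ directed paths
from $I_\circ$ to $I_\bullet$, $r$ rays leaving $I_\circ$, and $r$ rays
arriving at $I_\bullet$. All of these are disjoint.

A set $X$ of fewer than $k$ vertices either misses one of the paths, or misses
one ray of each kind. In the second case, take an alternating cycle
surrounding $X\cup I_\circ\cup I_\bullet$. It is directed, and it meets both
rays by planarity. So in both cases a directed path joins $I_\circ$ to
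$I_\bullet$ and avoids $X$. By Menger's theorem there are $k$ disjoint finite
directed paths from $I_\circ$ to $I_\bullet$. Flipping $M$ along them proves
the claim.

There are countably many finite modifications. Hence there are finite
matchings $S,S'$ of $G^0$ such that $\mathbb P^0(S\subset M)>0$ and $S'\cup I$
is a matching with the same vertices as $S$. Replacing $S$ by $S'$ on the
torus gives $z_I\ge(t^{S'}/t^S)\,\mathbb P^0(S\subset M)>0$.
\end{proof}

Pass to a further subsequence along which the extra edges of $B_0$ form
translates of fixed finite clusters, whose mutual distances diverge. Suppose a
subset $I$ of a cluster is a matching but is not feasible. By compactness,
there is a fixed ball around it whose vertices cannot be covered by a matching
of $G^0-I$. For large $m$, no perfect matching of $G_L$ meets that cluster
exactly in $I$. We delete the corresponding terms from \eqref{Xi}, which does
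not change $Z_L(A)$.

For the remaining sets $I$ in $B_0$, the polynomial $\cO_I$ is a product over
clusters. Since $K^{-1}$ decays, $z_I$ converges to the product of the
corresponding numbers $z$. By Lemma \ref{lem:pos}, $z_I\ge c$. We now have
\[
Y=\prod_{f\in E^0}\big(1+(1-e^{-A_f})E_f\big)\prod_xF_x,\qquad
F_x=\sum_It^I\cO_{I+mx}.
\]

Let $\mathcal D$ be the set of vertices whose variables occur in $F_0$. It has
bounded cardinality and lies at distance at least $cm$ from $\partial B_0$.
Let $g_0(w,b)=K^{-1}(w,b)$ if $w,b$ belong to the same set $\mathcal D+mx$,
and $g_0(w,b)=0$ otherwise. The average $P_{g_0}*Y$ factorizes over cells, so
it equals $e^U$ for a potential $U$ of finite range. At $J=0$, up to a
constant,
\[
U=\sum_x\log\sum_I\frac{t^Iz_I}{\sum_{I'}t^{I'}z_{I'}}\,
\frac{P_{g_0}*\cO_{I+mx}}{z_I}.
\]
The argument of the logarithm is a convex combination of polynomials with
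constant term one, boundedly many variables and bounded coefficients. So the
coefficients of $U$ are bounded \emph{uniformly in the weights}.

It remains to average with the covariance $g-g_0$. If both $w$ and $b$ lie in
$\mathcal D+m\Z^2$, then
\[
|(g-g_0)(w,b)|\le Cm^{-1}e^{-c\sqrt{|w-b|/m}} .
\]
Within a cell this is the second bound in \eqref{bounds}. For different cells
it is the first, since then $|w-b|\ge cm$. For all other pairs the same
estimate holds without the factor $m^{-1}$.

Rescale $\psi_v=\omega_v\psi'_v$, with $\omega_v=m^{-1/2}$ on
$\mathcal D+m\Z^2$ and $\omega_v=m^3$ elsewhere. In the variables $\psi'$ the
covariance has $\|\cdot\|_1\le C$, while $\|U\|_H\le CH^2/m$ for
$1\le H^2\le m$. By Lemma \ref{lem:single} with $\upsilon=1$, the potential
$\Veff=\log P_{g-g_0}*e^U$ has norm $O(1/m)$ in these variables, for each
fixed $H$. As $\omega_v\ge m^{-1/2}$, this implies \eqref{crit}. Proposition
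\ref{prop:main} follows in case (S).

\subsection{Real nodes}\label{sec:node}

In the setting of Theorem \ref{th4}, the term of order $\lambda$ in $V|_{J=0}$
is $V_1=\sum_e\tilde t_e\cO_{\{e\}}$. Let $-\psi^+Q\psi^-$ be the quadratic
part of $P_{K^{-1}}*V_1$. The operator $Q$ is real, periodic and of finite
range. We set
\[
K'=K+\lambda Q,\qquad V'=V+\lambda\psi^+Q\psi^-,\qquad Y=e^{V'} .
\]

Take the Schur complement of $\hat K'(p_0+k)$ with respect to the invertible
part of the real matrix $\hat K(p_0)$. It has the form
\[
\mathsf T(k)=i(k_1T_1+k_2T_2)+\lambda T_0+O(|k|^2+\lambda^2),
\]
with real $2\times2$ matrices $T_j$. Therefore
\begin{equation}\label{defD}
\det\hat K'(p_0+k)=\mathsf q(k)+i\lambda\mathsf l(k)+\lambda^2\mathsf d
+O(|k|^3+\lambda^3),\qquad \mathfrak D:=-\sgn(\mathsf q)\,\mathsf d .
\end{equation}
Here $\mathsf q$ is a definite quadratic form, $\mathsf l$ is a real linear
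form and $\mathsf d\in\R$. The quadratic part of \eqref{defD} is a non-zero
real multiple of $\det(i(k_1T_1+k_2T_2)+\lambda T_0)$. In particular,
\begin{equation}\label{cone}
\|\hat K'(p_0+k)^{-1}\|\le C/|k|\qquad\text{for }|k|\ge C\lambda .
\end{equation}

\emph{The zeros.} Assume $\mathfrak D>0$. Then $\mathsf l\ne0$. Indeed, the
determinant is a quadratic form of signature $(2,2)$ on real $2\times2$
matrices, and it is definite on the span of $T_1,T_2$. If $\mathsf l=0$, then
$T_0$ lies in the orthogonal complement, where the form has the opposite sign.
Because of the factor $i^2$ in $\mathsf q$, this would give $\mathfrak D\le0$.

So $\mathsf q(u)+i\mathsf l(u)+\mathsf d$ has exactly two real zeros
$\pm u_*$, and they are non-degenerate. This function is the locally uniform
$C^1$ limit of $\lambda^{-2}\det\hat K'(p_0+\lambda u)$. By \eqref{cone} and
the implicit function theorem, $\det\hat K'$ has exactly two zeros $\pm p'$,
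with $p'=p_0+\lambda u_*+o(\lambda)$.

Take $m=\lfloor1/(\lambda|u_*|)\rfloor$. Then $\dist(2mp',2\pi\Z^2)\to2$. For
$|k|\le C\lambda$ we have $\|\mathsf T\|\asymp\lambda$, because $T_0\ne0$, and
$|\det\mathsf T|\ge c\lambda\dist(p_0+k,\{\pm p'\})$. Together with
\eqref{cone}, this proves \eqref{hyp}.

\emph{The effective potential.} One application of Lemma \ref{lem:single} is
not enough, because $\|g\|_1$ is of order $1/\lambda$. We use two. Write
$g=g_1+g_2$, with
\[
\hat g_1(p_0+k)=\big(1-\chi(k/\sqrt\lambda)\big)\hat K'(p_0+k)^{-1}.
\]
Lemma \ref{lem:dec}, the dyadic estimate in its proof and \eqref{cone} give
the following bounds, where $\gamma_1,\gamma_2$ are Gram constants:
\[
\|g_1\|_1\le C\lambda^{-1/2},\quad\gamma_1=C,\qquad
\|g_2\|_1\le C\lambda^{-1},\quad\gamma_2=C\lambda^{1/4}.
\]
By the resolvent identity,
\[
|g_1-K^{-1}|\le C\int_{|k|\le\sqrt\lambda}\frac{dk}{|k|}
+C\int_{c\sqrt\lambda\le|k|\le2\pi}\frac{\lambda\,dk}{|k|^2}\le C\sqrt\lambda .
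\]

Lemma \ref{lem:weak} and Cauchy's estimate give
$m^{-2}\|V-\lambda V_1\|_H=O(\lambda^2)$ for fixed $H$. Hence
$m^{-2}\|V'\|_H=O(\lambda)$. By the choice of $Q$ and the last display, the
quadratic part of $P_{g_1}*V'$ has norm $O(m^2\lambda^{3/2})$.

Apply Lemma \ref{lem:single} to $V'$ and $g_1$, with $H=1$ and
$\upsilon=m^{-2}$. Then $\xi=O(\lambda^{1/2})$. So $V''=\log P_{g_1}*e^{V'}$
has norm $O(m^2\lambda)$ at $H=1$, and its quadratic part has norm
$O(m^2\lambda^{3/2})$. Consequently,
\[
m^{-2}\|V''\|_{\lambda^{1/4}+2\gamma_2}
\le C(\lambda^{3/2}\lambda^{1/2}+\lambda\cdot\lambda)\le C\lambda^2 .
\]
Apply Lemma \ref{lem:single} to $V''$ and $g_2$, with $H=\lambda^{1/4}$. Again
$\xi=O(\lambda^{-1}\lambda^{-1/2}\lambda^2)=O(\lambda^{1/2})$, and we obtain
\begin{equation}\label{final}
\|\Veff\|_{\lambda^{1/4}}\le Cm^2\lambda^2\le C .
\end{equation}
At $J=0$, every non-constant monomial has degree at least two. Therefore
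$\|\Veff\|_{H/\sqrt m}\le CH^2\sqrt\lambda$, which is \eqref{crit}. The proof
of Proposition \ref{prop:main} is complete.\qed

\section{Proof of Theorem \ref{th4}(ii)}\label{sec:loc}

If $\mathfrak D<0$, the form $\mathsf q(k)+\lambda^2\mathsf d$ is definite in
$(k,\lambda)$. Hence $\|\hat K'(p_0+k)^{-1}\|\le C/(|k|+\lambda)$. Take
$m=\lfloor1/\lambda\rfloor$ and $g=K'^{-1}$. The dyadic estimate gives the
same bounds on $g_1,g_2$ as in Section \ref{sec:node}, so \eqref{final} holds.
Now
\[
Z_L(A)=\frac12\sum_\theta c_\theta\det K'_\theta\;e^{\Veff|_{\psi=0}} .
\]
The four determinants agree up to factors $1+O(e^{-c\sqrt L})$, by the last
step in the proof of Lemma \ref{lem:dec}. Since $\Veff$ is a potential and
$\frac12\sum_\theta c_\theta=1$, all cumulants of the observables converge. By
\eqref{final}, for fixed $\lambda$,
\[
|\E(O_{x,j};O_{0,j'})|\le C_\lambda e^{-\kappa\sqrt{|x|}} .
\]
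Join $x$ to $y$ by two lattice paths that follow the two halves of the
boundary of the square with diagonal $[x,y]$. The variance of $h(x)-h(y)$ is
the covariance of the sums of increments along the two paths. Uniformly in
$x,y$, there are at most $C(1+r)^2$ pairs of steps, one on each path, within
distance $r$. The variance is therefore bounded.\qed

\appendix
\section{Explicit examples}\label{app}

Let $G^0$ be the uniformly weighted lattice $\Z+i\Z$, with $0$ black.

\subsection{Both alternatives occur at a node}
Take the period $\{0,1,2,3\}^2$. We compute $\mathfrak D$ in the equivalent
complex gauge $K_e=w-b$, in which $p_0=0$. The left and right kernels of
$\hat K(0)$ are spanned by the functions $1$ and $(-1)^{\Im v}$. In these
bases, a term $E_e$ of $-\psi^+Q\psi^-$ contributes
\[
\begin{pmatrix}X_e&Y_e\\ \overline{Y_e}&\overline{X_e}\end{pmatrix},\qquad
X_e=K_e,\quad Y_e=(-1)^{\Im w}K_e ,
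\]
to the coefficient of $\lambda$ in $\mathsf T$. The part of $\mathsf T$ linear
in $k$ is $\diag(D_0,-\overline{D_0})$, with $D_0$ a non-zero multiple of
$k_1+ik_2$. So $\mathfrak D$ is a positive multiple of $|X|^2-|Y|^2$, where
$X$ and $Y$ are the total entries.

Add one extra edge per period, namely $e=(0,2+i)$. It crosses only
$f=(1+i,1)$. The edges $f_1=(0,1)$ and $f_2=(1+i,2+i)$ cover the same vertices
as $e$ and $f$. By Lemma \ref{lem:sign}, $E_eE_f=-E_{f_1}E_{f_2}$ at unit
weight. Thus $K_e=i$ and $\cO_{\{e\}}=E_e+2E_{f_1}E_{f_2}$.

The Gaussian average of $E_f$, $E_{f_1}$ and $E_{f_2}$ is $\frac14$, and that
of $E_e$ is $\frac1\pi-\frac14$; see \cite{Kenyon}. By Wick's rule, the
quadratic part of $P_{K^{-1}}*\cO_{\{e\}}$ is
\[
\tfrac12(E_e+E_{f_1}+E_{f_2})-\big(\tfrac2\pi-\tfrac12\big)E_f .
\]
This gives $X=1+2i/\pi$ and $Y=i(2/\pi-1)$, so $|X|^2-|Y|^2=4/\pi>0$. For
small $\lambda>0$ the height converges to the GFF.

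Now add also the edge $(3+3i,1+2i)$, with the same weight. It is the image of
$e$ under $z\mapsto3+3i-z$. This map reverses every $K_e$ and the parity of
every row, so it sends $(X,Y)$ to $(-X,Y)$. The totals become $X=0$ and
$Y\ne0$, so $\mathfrak D<0$. For all small $\lambda>0$ the variance is
bounded. Both edges lie inside a $4\times4$ cell. Thus the conclusion of
\cite{GRT} can fail if its assumption of two distinct zeros is replaced by the
assumption that the planar model is liquid.

\subsection{Heavy and dense edges}
Join every black vertex $b$ to $b+2+i$, with weight $\lambda$. For small
$\lambda$ this is case (W). The extra edges form a perfect matching $M_*$. A
cycle of $M\triangle M_*$ alternates between $n$ planar and $n$ extra edges,
and flipping it shows that it has probability at most $\lambda^{-n}$. At most
$Cn^24^n$ such cycles can wind around a given point, each at most $Cn$ times.

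For $\lambda>16$, no limit point of $\mathbb P_L$ has infinite paths in
$M\triangle M_*$. Up to an additive constant, the height of $M$ relative to
$M_*$ is then the sum of the winding numbers of the cycles. Its $L^2$ norm is
at most $C\sum_nn^34^n\lambda^{-n/2}<\infty$. So the height differences have
bounded variance, and smallness and sparseness cannot both be dropped from
Theorems \ref{th2} and \ref{th3}.

\end{document}
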